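\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\SBord}{\mathcal S\mathsf{Bord}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\SCob}{\mathcal S\mathsf{Cob}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BAut}{BAut}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\id}{id}

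\title[A short construction of the stratified bordism category]{A short construction of the $(\infty,1)$-category of conically smooth stratified bordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freire de Andrade has shown that smooth families of conically smooth stratified bordisms form a symmetric monoidal interval Segal space whose homotopy category is the ordinary stratified bordism category. We give an elementary proof. One reparametrization makes all families cylindrical near the cuts. For cylindrical families, an explicit filling formula shows that source and target form a Kan fibration, and the Segal condition, the mapping spaces and the homotopy category are read off from it. No $\infty$-sheaves, weak Kan fibrations or constructible bundles are needed. The smooth case is included. We also shorten the proof that complete interval Segal spaces model $(\infty,1)$-categories.
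\end{abstract}

\keywords{Stratified bordisms, conical smoothness, interval Segal spaces, Kan fibrations}
\maketitle

\section{Introduction}

A defect in a topological field theory is supported on a stratum of spacetime. A theory with defects is therefore a symmetric monoidal functor on stratified bordisms. If the theory is also to see automorphisms of spacetime and their isotopies, its source must be an $(\infty,1)$-category. Freire de Andrade constructs this source in his thesis \cite{A}, using the conically smooth stratified spaces of Ayala--Francis--Tanaka \cite{AFT}. The purpose of this paper is to prove the main theorems of that thesis with fewer tools.

\subsection*{Main results}

Let $\Int$ be the poset of proper open subsets of $[0,1]$ that contain $0$ and $1$ and have finitely many components. Let $\gamma\colon\Int\to\Delta^{\mathrm{op}}$ send such a set to the ordered set of components of its complement. The following are the three main theorems of \cite{A}, the last being its goal. All terms are recalled below.

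\begin{maintheorem}[Interval models]\label{thm:A}
There is a left proper, combinatorial, simplicial model structure $\mathsf{CISSp}$ on $\operatorname{Fun}(\Int,\sSet)$ whose fibrant objects are the injectively fibrant complete interval Segal spaces. Restriction and right Kan extension along $\gamma$ form a Quillen equivalence
$\gamma^*\colon\mathsf{CSSp}\rightleftarrows\mathsf{CISSp}\colon\gamma_*$
with Rezk's complete Segal spaces.
\end{maintheorem}

Write $\Bord_d$ and $\SBord_d$ for the functors $\Int\to\sSet$ obtained by concordance resolution from families of smooth, respectively stratified, $d$-bordisms embedded in $\R^\infty$.

\begin{maintheorem}[Smooth bordisms]\label{thm:B}
The conclusions of Theorem~\ref{thm:C} hold for $\Bord_d$, with smooth manifolds, diffeomorphisms, and the ordinary bordism category $\Cob_d$.
\end{maintheorem}

\begin{maintheorem}[Stratified bordisms]\label{thm:C}
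Let $d\ge0$.
\begin{enumerate}
\item $\SBord_d$ is an interval Segal space.
\item Its space of objects is weakly equivalent to $\coprod_{[\Sigma]}\BAut(\Sigma)$, indexed by the closed stratified topological $(d-1)$-manifolds. Its space of morphisms from $\Sigma_0$ to $\Sigma_1$ is weakly equivalent to $\coprod_{[M]}\BAut_\partial(M)$, indexed by the stratified $d$-bordisms from $\Sigma_0$ to $\Sigma_1$. Here $\Aut$ is the simplicial group of conically smooth automorphisms, and $\Aut_\partial$ consists of those that are the identity near the boundary.
\item Disjoint union makes $\SBord_d$ symmetric monoidal.
\item There is a symmetric monoidal equivalence $\ho(\SBord_d)\simeq\SCob_d$ with the ordinary stratified bordism category.
\end{enumerate}
\end{maintheorem}

\emph{Where does the saving come from?} Smooth families are hard to glue along closed subsets of the parameter space, so one does not expect them to satisfy Kan conditions. For this reason \cite{A} proves the Segal condition using the $\infty$-sheaves, weak Kan fibrations and realization fibrations of \cite{BBP}. In $\R^\infty$, however, the difficulty disappears. Suppose that embeddings of $\Sigma$ are given over the faces $u_j=0$ of an affine simplex. Extend them to an arbitrary smooth map $F$, fix one embedding $\iota$ of $\Sigma$, and form
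\[
(u,x)\longmapsto\bigl(F(u,x),\ u_0u_1\cdots u_k\,\iota(x)\bigr).
\]
On the faces this is the given embedding, and off them its last coordinates are an embedding. A relative form of this formula (Lemma~\ref{lem:fill}) makes source and target a Kan fibration. It replaces the theory of \cite{BBP}, and also the separate results in \cite{A} on neat embeddings and on contractibility of embedding spaces. Since we work with product charts and cylindrical ends, we need neither the pullback theorem for constructible bundles \cite{AFR} nor inward flows. For Theorem~\ref{thm:A}, a zigzag of inclusions of intervals replaces configuration spaces and the higher Seifert--van Kampen theorem.

We use the definitions of \cite{A}, read as in Remark~\ref{rem:conventions}, and none of its results. Bordisms in a fixed finite-dimensional space, an intermediate stage in \cite{A}, are not treated.

\subsection*{Related work}

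The closest work is \cite{A}, which attributes the interval model to unpublished work of Ara\'ujo and Boavida de Brito. The reduction of Theorem~\ref{thm:A} to a cofinality statement and the definition of the monoidal structure are taken from there. Similar localizations of posets of intervals appear in \cite[\S4]{AF} and \cite[Proposition~2.2.6]{DHS}; the latter also uses Seifert--van Kampen.

Two ideas come from Galatius--Madsen--Tillmann--Weiss \cite[\S\S2, 4]{GMTW}: presenting bordisms as collared embeddings modulo automorphisms, and comparing transverse with cylindrical families by a reparametrization. The fibration property for restriction of smooth embeddings goes back to Palais \cite{Pa} and Cerf. Our face-by-face extension is a variant of Moore's argument that simplicial groups are Kan complexes. Lemmas~\ref{lem:ehresmann} and~\ref{lem:whitney} have the classical proofs of Ehresmann and Whitney. Stratified versions of both are in \cite{A}, and vector fields are lifted similarly in \cite[\S6]{AFR}. Other Segal-type models of smooth bordisms are given in \cite{Lu,CS,GP}.

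\subsection*{Outline}

Section~\ref{sec:interval} proves Theorem~\ref{thm:A}. Section~\ref{sec:strat} supplies two lemmas of differential topology. Section~\ref{sec:bord} proves Theorems~\ref{thm:B} and~\ref{thm:C} together. The published facts that we use are stated in the appendix as (H1)--(H4) and (S1)--(S3).

\section{Interval spaces as a model for $(\infty,1)$-categories}\label{sec:interval}

Taking complements identifies $\Int^{\mathrm{op}}$ with the inclusion poset $\cP$ of \emph{configurations}
\[
K=A_0\cup\dots\cup A_n\subset(0,1),\qquad n\ge 0,
\]
where $A_0<\dots<A_n$ are disjoint closed intervals. Thus $\gamma(K)=[n]$, and functors $\Int\to\sSet$ are simplicial presheaves on $\cP$. We allow an interval to be a point; the proofs are the same if this is forbidden. Put $K_{\le i}=A_0\cup\dots\cup A_i$ and $K_{\ge i}=A_i\cup\dots\cup A_n$.

\begin{definition}
A simplicial presheaf $F$ on $\cP$ is an \emph{interval space} if it sends each inclusion that is bijective on components to a weak equivalence. It is an \emph{interval Segal space} if moreover all the maps
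\[
F(K)\longrightarrow F(K_{\le i})\times^h_{F(A_i)}F(K_{\ge i})
\]
are weak equivalences. Let $R$ be a functorial injective fibrant replacement. An interval Segal space $F$ is \emph{complete} if $\gamma_*RF$ is a complete Segal space. Its \emph{homotopy category} is $\ho(F)=\ho(\gamma_*RF)$.
\end{definition}

\begin{lemma}\label{lem:poset}
Let each of $K_0,\dots,K_n$ be a configuration or empty, with $K_i$ to the left of $K_j$ for $i<j$. The poset $Q$ of configurations $A_0<\dots<A_n$ with $K_i\subset A_i$ for all $i$ is weakly contractible.
\end{lemma}

\begin{proof}
The convex hulls of the nonempty $K_i$, together with small intervals in the appropriate gaps, give an element of $Q$. It remains to contract an order-preserving map $f$ from a finite poset to $Q$.

Suppose that the entries $0,\dots,i-1$ of $f$ are constant, with values $B_0,\dots,B_{i-1}$. If $K_i\neq\emptyset$, let $B_i$ be its convex hull. Otherwise choose an interval $B_i$ to the right of $B_{i-1}$ (of $0$, if $i=0$) and to the left of the finitely many values of the $i$th entry of $f$. Define $f'$ by replacing the $i$th entry $A_i$ with the hull of $A_i\cup B_i$, and $f''$ by replacing it with $B_i$. Both are order-preserving maps to $Q$, and $f\le f'\ge f''$. So $f$ is homotopic to $f''$, which has one more constant entry. Induct on $i$.
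\end{proof}

\begin{proposition}\label{prop:counit}
If $F$ is an injectively fibrant interval space, then the counit $\gamma^*\gamma_*F\to F$ is a levelwise weak equivalence.
\end{proposition}

\begin{proof}
The space $(\gamma_*F)_n$ is the limit of $F$ over the poset $\cP/[n]$ of configurations whose components are labelled monotonically by $[n]$. Restriction of presheaves along $\cP/[n]\to\cP$ has a left adjoint, the disjoint union over labellings, which preserves monomorphisms and levelwise equivalences. So $F$ stays injectively fibrant, and the limit is a homotopy limit.

Let $\cP_n\subset\cP/[n]$ consist of the bijective labellings. The elements of $\cP_n$ above a labelled configuration $K$ form the poset of Lemma~\ref{lem:poset}, with $K_i$ the part of $K$ labelled $i$. The poset $\cP_n$ itself is the case where all $K_i$ are empty, and $F$ sends its arrows to weak equivalences. By (H3), $(\gamma_*F)_n\to F(K)$ is a weak equivalence for every $K\in\cP_n$.
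\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Using (H1), localize the injective model structure at the maps of representables given by inclusions that are bijective on components. The fibrant objects are now the injectively fibrant interval spaces, and $\gamma^*$ is left Quillen from injective simplicial spaces. It reflects weak equivalences: each $\gamma^*Z$ is an interval space, local equivalences between interval spaces are levelwise, and $\gamma$ is surjective on objects. By Proposition~\ref{prop:counit} and (H2), it is a Quillen equivalence.

Let $T$ be the set of maps defining Rezk's localization, and define $\mathsf{CISSp}$ by localizing further at $\gamma^*T$. By (H1), it has the stated properties and $\gamma^*\dashv\gamma_*$ is a Quillen equivalence with $\mathsf{CSSp}$. By adjunction, an injectively fibrant interval space $F$ is fibrant in $\mathsf{CISSp}$ exactly when $\gamma_*F$ is a complete Segal space. Finally, Proposition~\ref{prop:counit} identifies the Segal condition for $\gamma_*F$ with the interval Segal condition for $F$.
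\end{proof}

\begin{observation}\label{obs:ho}
Fix intervals $A<B$. For an interval Segal space $F$, Proposition~\ref{prop:counit} naturally identifies the source--target map of $\gamma_*RF$ with $F(A\cup B)\to F(A)\times F(B)$. The homotopy fibres of the latter are therefore the mapping spaces. Hence a map of interval Segal spaces induces an equivalence of homotopy categories if it is surjective on $\pi_0$ at $A$ and bijective on $\pi_0$ of these homotopy fibres. For a category $C$ with nerve $\mathrm NC$, the derived unit gives a natural equivalence $C\to\ho(\gamma^*\mathrm NC)$.
\end{observation}

\section{Conically smooth stratified spaces}\label{sec:strat}

From now on, stratified spaces are conically smooth in the sense of \cite{AFT}, their strata are taken to be connected, and \emph{smooth} means conically smooth. Boundaries are treated as for ordinary manifolds: they are modelled on $U\times[0,\infty)$, and a map is smooth there if it extends locally to a smooth map on $U\times\R$. A smooth map $W\to S$ to a manifold is a \emph{submersion} at a point if it is isomorphic near that point to a projection $U\times O\to O$, with $O\subset S$ open. An \emph{embedding} into a manifold is a smooth injection that is an immersion on every stratum.

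A \emph{stratified topological $d$-manifold} is defined recursively as a stratified space with charts $\R^i\times\mathsf C(L)$, where $L$ is a stratified topological $(d-i-1)$-manifold homeomorphic to a sphere. The only $(-1)$-manifold is $S^{-1}=\emptyset$. We use only two features of this notion. It is local, and by (S1) a space $U$ is a $(d-1)$-manifold exactly when $U\times\R$ is a $d$-manifold.

\subsection{The Ehresmann theorem}

\begin{lemma}\label{lem:ehresmann}
Let $\pi\colon W\to\R^k$ be a proper submersion.
\begin{enumerate}
\item If $\partial W=\emptyset$, then $W\cong\R^k\times\pi^{-1}(0)$ over $\R^k$.
\item Suppose that $W$ has a collar $[0,\varepsilon)\times\partial W$ on which $\pi$ is independent of the first coordinate. Then each trivialization of $\partial W$ extends to a trivialization of $W$ which, on $[0,\varepsilon/2)\times\partial W$, is its product with the identity.
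\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the case $\partial W=\emptyset$ of (2). Cover the interior of $W$ by the open collar and by product charts $U\times O$ missing the closed set $[0,\varepsilon/2]\times\partial W$. The coordinate field $\partial_j$ of $\R^k$ lifts to each chart, and it lifts to the collar by the given trivialization. By (S2) and (S3), these lifts patch to a parallel vector field that lifts $\partial_j$ on every stratum.

On $(0,\varepsilon/2]\times\partial W$ its flow $\Phi^j$ is translation in the given trivialization, so it is complete there and extends to the boundary. Every other flow line avoids this set and covers a straight line in $\R^k$. Since $\pi$ is proper, it stays in a compact part of the interior during any bounded time. So $\Phi^j$ is complete. The trivialization is
\[
(u,x)\longmapsto\Phi^1_{u_1}\cdots\Phi^k_{u_k}(x),
\]
with smooth inverse $w\mapsto(u,\Phi^k_{-u_k}\cdots\Phi^1_{-u_1}(w))$, where $u=\pi(w)$.
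\end{proof}

\subsection{Euclidean embeddings}

\begin{lemma}\label{lem:whitney}
Every compact stratified space, possibly with boundary, embeds in some $\R^N$.
\end{lemma}

\begin{proof}
Induct on the dimension. If $f$ embeds $L$, then $(y,[s,z])\mapsto(y,s,sf(z))$ embeds the chart $\R^i\times\mathsf C(L)$. It is smooth along the cone locus because it is linear in $y$ and homogeneous in $s$. The same formula applies to boundary charts. Choose finitely many charts covering the space, with embeddings $f_a$ and a subordinate partition of unity $\rho_a$. Then $(\rho_a,\rho_af_a)_a$ is an embedding, since it determines the set $\{\rho_a>0\}$ and recovers $f_a$ there.
\end{proof}

\section{The $(\infty,1)$-categories of smooth and stratified bordisms}\label{sec:bord}

In this section \emph{$d$-manifold} means smooth $d$-manifold for Theorem~\ref{thm:B} and stratified topological $d$-manifold for Theorem~\ref{thm:C}. Accordingly, $X$ denotes $\Bord_d$ or $\SBord_d$, and $\Cob$ denotes $\Cob_d$ or $\SCob_d$. Put $\A^k=\{u\in\R^{k+1}:\sum u_j=1\}$. Families in, and maps to, $\R^\infty=\bigcup_N\R^N$ are required to lie in some $\R^N$. Fix a smooth $\sigma\colon\R\to[0,1]$ with $\sigma(0)=0$ and $\sigma(1)=1$.

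\subsection{Bordisms and their families}

A \emph{bordism} between closed $(d-1)$-manifolds $\Sigma_0$ and $\Sigma_1$ is a compact $d$-manifold $M$ with collars $[0,\varepsilon)\times\Sigma_0$ and $(-\varepsilon,0]\times\Sigma_1$ that identify $\partial M$ with $\Sigma_0\sqcup\Sigma_1$. We allow $\varepsilon$ to be decreased, and write $M_\varepsilon$ for the union of the collars. The morphisms of $\Cob$ are bordisms up to isomorphisms commuting with the collars. Composition is gluing, and the monoidal product is disjoint union. A cylinder of any length is an identity, since it can be absorbed into a collar.

The $k$-simplices of $\Aut(\Sigma)$ are the automorphisms of $\A^k\times\Sigma$ over $\A^k$. Those of $\Aut(M)$ are the automorphisms of $\A^k\times M$ over $\A^k$ that have the form $\id\times g_i$ on $M_\varepsilon$, for some $\varepsilon$ and some $g_i\in\Aut(\Sigma_i)_k$. The subgroup where $g_0$ and $g_1$ are identities is $\Aut_\partial(M)$.

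\begin{definition}\label{def:family}
Let $S$ be a smooth manifold and $K$ a configuration with convex hull $J$. A \emph{family over $(S,K)$} is a subset $W\subset S\times J\times\R^\infty$, with a structure of stratified space with boundary making the inclusion an embedding, such that:
\begin{enumerate}
\item $W\to S$ is a proper submersion whose fibres are $d$-manifolds with boundary, and $\partial W$ is the part of $W$ over $\partial J$;
\item $W\to S\times J$ is a submersion at every point over $S\times K$.
\end{enumerate}
If $J$ is a point, the fibres are instead closed $(d-1)$-manifolds. Families pull back along smooth maps $S'\to S$, one chart $U\times O$ at a time. The concordance resolution $X(K)$ is the simplicial set whose $k$-simplices are the families over $(\A^k,K)$. Restriction to smaller hulls makes $X$ a presheaf on $\cP$.
\end{definition}

\begin{remark}[Conventions]\label{rem:conventions}
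Some points in the definitions of \cite{A} need an interpretation, and we have chosen the customary ones. Boundedness of a family means properness over $S$, and stabilization is the union over the $\R^N$. Collars are taken as germs, so that cylinders are identities. Embeddings and smoothness at a boundary are as in Section~\ref{sec:strat}. Submersivity over $K$ is a condition on $W$ at all points over $K$, endpoints included, and a one-point hull carries a $(d-1)$-manifold.
\end{remark}

\subsection{Reduction to cylindrical families}

Let $K,K'$ be configurations with hulls $J,J'$. Call a smooth map $\psi\colon J'\to J$ \emph{admissible} if $K$ contains $\psi(K')$ and all critical values of $\psi$.

\begin{lemma}\label{lem:pullback}
Pullback along an admissible map defines $\psi^*\colon X(K)\to X(K')$. A smooth family $(\psi_s)_{s\in\R}$ of admissible maps gives a simplicial homotopy from $\psi_0^*$ to $\psi_1^*$.
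\end{lemma}

\begin{proof}
For a family $W$ over $(S,K)$, put $W'=\{(u,s,t,v):(u,\psi_s(t),v)\in W\}$. Near a point with $\psi_s(t)\in K$, condition (2) gives a chart $U\times O$ of $W$ over $S\times J$. It pulls back to a chart $U\times O'$ of $W'$, with $O'$ open in $S\times\R\times J'$. This covers all points over $K'$. At any other point, $t$ and $\psi_s(t)$ are interior and $(s,t)\mapsto(s,\psi_s(t))$ is a local diffeomorphism, which identifies $W'$ locally with $\R\times W$. These charts are compatible: in each of them, a map to $W'$ is smooth exactly when its components in $W$ and in $S\times\R\times J'$ are.

So $W'$ is a family over $(S\times\R,K')$, naturally in $S$. The homotopy sends a $k$-simplex $(W,\alpha\colon[k]\to[1])$ to the pullback of $W'$ along $(\id,\alpha_*)\colon\A^k\to\A^k\times\A^1=\A^k\times\R$.
\end{proof}

Let $\cO$ be the simplicial set of families of closed $(d-1)$-manifolds in $\R^\infty$, that is, the value of $X$ on a point. Let $Y(K)\subset X(K)$ consist of the \emph{cylindrical} families. These are the $W\in X(K)_k$ for which each $A_i$ has an interval neighbourhood $I_i$ in $J$ over which $W$ equals $I_i\times\Sigma_i$, smooth structure included, for some $\Sigma_i\in\cO_k$. We call the $\Sigma_i$ the \emph{slices} of $W$. Then $Y$ is a subpresheaf of $X$. Cylindrical families with a common slice glue uniquely, so
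\begin{equation}\label{eq:strict}
Y(A_i)=\cO,\qquad Y(K)=Y(A_0\cup A_1)\times_{\cO}\dots\times_{\cO}Y(A_{n-1}\cup A_n).
\end{equation}

\begin{lemma}\label{lem:stretch}
Both $X$ and $Y$ are interval spaces, and $Y\to X$ is a levelwise weak equivalence.
\end{lemma}

\begin{proof}
Let $K\subset K'$ be bijective on components, and choose points $c_i\in A_i\subset A_i'$. Choose a smooth $\varphi\colon J'\to[c_0,c_n]$ that equals $c_i$ on a closed interval neighbourhood of $A_i'$ and has positive derivative between these neighbourhoods. It is admissible and gives $\varphi^*\colon X(K)\to Y(K')$. Put
\[
\varphi_s(t)=(1-\sigma(s))\,t+\sigma(s)\,\varphi(t).
\]
By convexity, $\varphi_s$ maps each of $J$, $J'$, $A_i$, $A_i'$ into itself, and likewise all small interval neighbourhoods of $A_i$ and $A_i'$. Its only possible critical values are the $c_i$. So it is admissible for both $K$ and $K'$. The resulting homotopies preserve cylindrical families and do not change their slices.

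Thus, if $Z$ is any of $Y(K')$, $Y(K)$, $X(K')$, $X(K)$, the composite
\[
Z\longrightarrow X(K)\xrightarrow{\ \varphi^*\ }Y(K')\longrightarrow Z
\]
is homotopic to the identity. Hence each map $Y(K')\to Z$ is a homotopy equivalence, and the lemma follows by two out of three.
\end{proof}

\subsection{The interval Segal condition}

Fix intervals $A<B$, with gap $(a,b)$. For a closed $(d-1)$-manifold $\Sigma$, let $E(\Sigma)_k$ be the set of smooth maps $\A^k\times\Sigma\to\R^\infty$ that are embeddings for each $u\in\A^k$. For a bordism $M$, let $h$ be the function $a+t$ on the incoming collar and $b+t$ on the outgoing one. Let $E(M)_k$ be the set of smooth maps
\[
f=(p,e)\colon\A^k\times M\to\R\times\R^\infty
\]
that are embeddings for each $u$ and satisfy, for some $e_i\in E(\Sigma_i)_k$ and all small $\varepsilon>0$,
\begin{align}
f(u,t,x)&=(h(t),e_i(u,x))&&\text{on }\A^k\times M_\varepsilon,\label{eq:collar}\\
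a+\varepsilon&\le p\le b-\varepsilon&&\text{elsewhere.}\label{eq:height}
\end{align}

\begin{lemma}[Filling]\label{lem:fill}
The maps $E(M)\to E(\Sigma_0)\times E(\Sigma_1)$ and $E(\Sigma)\to *$ are trivial Kan fibrations.
\end{lemma}

\begin{proof}
Let $H_j=\{u_j=0\}\subset\A^k$. A lifting problem for the first map against $\partial\Delta^k\subset\Delta^k$ consists of $e_i\in E(\Sigma_i)_k$ and of families of embeddings $f_j$ on $H_j\times M$. These agree on overlaps and satisfy \eqref{eq:collar} and \eqref{eq:height}. We may use one $\varepsilon$ and one $\R^N$ for all the data. Cutting off $(h,e_i)$ in the collars and decreasing $\varepsilon$, we get a smooth $F\colon\A^k\times M\to\R\times\R^N$ satisfying \eqref{eq:collar}. We modify it in three steps.

\emph{Step 1: the faces.} There is nothing to do if $k=0$. Otherwise, let $\chi$ be a smooth function with compact support in $(-1,1)$ and $\chi(0)=1$. Let $r_j(u)=(u-u_jv_j)/(1-u_j)$ be the projection onto $H_j$ from the $j$th vertex $v_j$. Where it is defined, it preserves every $H_i$. For $j=0,\dots,k$ in turn, replace $F$ by
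\[
F(u,x)+\chi(u_j)\,(f_j-F)(r_j(u),x).
\]
This makes $F=f_j$ over $H_j$. The added term vanishes on $M_\varepsilon$. It also vanishes over $H_i$ for $i<j$, because $F=f_i=f_j$ over $H_i\cap H_j$. At the end, $F=(p,e)$ extends every $f_j$ and satisfies \eqref{eq:collar}.

\emph{Step 2: the height.} Choose a smooth $\theta\colon\R\to[a+\varepsilon/3,b-\varepsilon/3]$ that is the identity on $[a+\varepsilon/2,b-\varepsilon/2]$. Outside $M_{\varepsilon/2}$, replace $p$ by $\theta\circ p$. This changes nothing on $M_\varepsilon$ or over the faces. In particular $F$ stays smooth, and it now satisfies \eqref{eq:height} for $\varepsilon/3$.

\emph{Step 3: the embedding.} Choose an embedding $\iota$ of $M$ by Lemma~\ref{lem:whitney}, and a smooth function $\rho$ on $M$ whose zero set is the closure of $M_{\varepsilon/3}$. Using coordinates beyond $\R^N$, put
\[
f(u,x)=\bigl(F(u,x),\ u_0\cdots u_k\,\rho(x),\ u_0\cdots u_k\,\rho(x)\,\iota(x)\bigr).
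\]
Over $H_j$ this is $f_j$. For $u$ in no face, the new coordinates determine the set $\{\rho\ne0\}$ and recover $\iota$ there, while near $\{\rho=0\}$ the map $F(u,-)=(h,e_i(u,-))$ is already an embedding. So $f$ is the required lift.

For $E(\Sigma)$, start from $F=0$ and apply Steps 1 and 3 with $\rho=1$.
\end{proof}

\begin{proposition}\label{prop:fibration}
The simplicial set $\cO$ is a Kan complex weakly equivalent to $\coprod_{[\Sigma]}\BAut(\Sigma)$. The map $\partial\colon Y(A\cup B)\to\cO\times\cO$ that records the slices is a Kan fibration. Its fibre over a vertex $(\Sigma_0,\Sigma_1)$ is weakly equivalent to $\coprod_{[M]\in\Cob(\Sigma_0,\Sigma_1)}\BAut_\partial(M)$, with a vertex $W$ lying in the summand of $W|_{[a,b]}$.
\end{proposition}

\begin{proof}
A family in $Y(A\cup B)$ is determined by its part over $[a,b]$. Send a family of embeddings to its image, with the transported smooth structure. This gives maps
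\[
\coprod_{[\Sigma]}E(\Sigma)/\Aut(\Sigma)\longrightarrow\cO,\qquad
\coprod_{[M]}E(M)/\Aut(M)\longrightarrow Y(A\cup B),
\]
where in the second sum all bordisms are taken up to isomorphisms that are products on small collars. Both maps are surjective in each degree: trivialize the slices by Lemma~\ref{lem:ehresmann}(1), and extend by Lemma~\ref{lem:ehresmann}(2). Both are injective: two families of embeddings with the same image differ by a unique isomorphism over $\A^k$, which is a product on small collars by \eqref{eq:collar} and \eqref{eq:height}. Uniqueness also shows that the actions are free. By (H4) and Lemma~\ref{lem:fill}, the claim about $\cO$ follows, and $q\colon\coprod E(M)\to Y(A\cup B)$ is a surjective Kan fibration.

On each summand, $\partial q$ is the composite of Kan fibrations
\[
E(M)\longrightarrow E(\Sigma_0)\times E(\Sigma_1)\longrightarrow\cO\times\cO .
\]
A horn in $Y(A\cup B)$ lifts through $q$, since the inclusion of a vertex in a horn is anodyne. Fill the lifted horn over the given simplex of $\cO\times\cO$, and apply $q$. This shows that $\partial$ is a Kan fibration.

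If the slices of a family are constant, we may trivialize them by the identity. The argument of the first paragraph then identifies the fibre of $\partial$ with $\coprod_{[M]\in\Cob(\Sigma_0,\Sigma_1)}E_\partial(M)/\Aut_\partial(M)$. Here $E_\partial(M)$ is the fibre of $E(M)$ over the two inclusions $\Sigma_i\subset\R^\infty$. It is a contractible Kan complex by Lemma~\ref{lem:fill}, so (H4) applies again.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorems~\ref{thm:B} and~\ref{thm:C}]
By \eqref{eq:strict}, $Y(K)$ is the strict pullback of $Y(K_{\le i})\to\cO\leftarrow Y(K_{\ge i})$. By \eqref{eq:strict} and Proposition~\ref{prop:fibration}, these maps are composites of base changes of Kan fibrations. So the pullback is a homotopy pullback. By Lemma~\ref{lem:stretch}, $Y$ and $X$ are equivalent interval Segal spaces. Part (2) now follows from Proposition~\ref{prop:fibration} and Observation~\ref{obs:ho}.
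\end{proof}

\subsection{Symmetric monoidal structure}

Let $\br m=\{0,\dots,m\}$, pointed at $0$. Following Segal \cite{Se}, a symmetric monoidal structure on $X$ is a functor $\br m\mapsto X^{\br m}$ from pointed finite sets to interval Segal spaces, with $X^{\br1}=X$, such that the projections induce levelwise equivalences $X^{\br m}\to X^m$.

Let $X^{\br m}$ consist of families with a \emph{colouring}, that is, a locally constant function to $\{1,\dots,m\}$. A pointed map acts by changing colours and discarding whatever is sent to $0$. This is disjoint union. Colourings are carried along by all the pullbacks and trivializations above, so the results so far hold for coloured manifolds too.

\begin{proof}[Proof of part (3)]
The map $X^{\br m}(K)\to X(K)^m$ is the inclusion of the tuples of pairwise disjoint families. Given a tuple in $\R^N$, translate its $j$th member by $j\sigma(s)$ in the $(N+1)$st coordinate. This homotopy starts at the inclusion, ends in disjoint tuples, and keeps disjoint tuples disjoint. A compact subset of $|X(K)^m|$ involves only one $\R^N$. So every relative homotopy class is trivial, and the inclusion is a weak equivalence.
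\end{proof}

\subsection{The homotopy category}

\begin{proof}[Proof of part (4)]
Let $C$ be the category whose objects are the vertices of $\cO$, with morphisms as in $\Cob$. By Lemma~\ref{lem:whitney}, $C\to\Cob$ is an equivalence. Let $D\subset Y$ be the subpresheaf of families whose slices are constant in the parameter. The maps and homotopies of Lemma~\ref{lem:stretch} preserve $D$, and \eqref{eq:strict} holds for $D$ with the discrete set $\cO_0$ in place of $\cO$. So $D$ is an interval Segal space.

Let $W$ be a vertex of $D(K)$ and let $c\le c'$ be points of $K$. Since cylinders are identities, the morphism $W|_{[c,c']}$ of $C$ depends only on the components containing $c$ and $c'$, and it is an identity if they coincide. So $W$ defines a functor $\gamma(K)\to C$, naturally in $K$. By \eqref{eq:strict} and Proposition~\ref{prop:fibration}, this gives a bijection from $\pi_0D(K)$ to the set of such functors. We obtain maps
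\begin{equation}\label{eq:zigzag}
X\longleftarrow D\longrightarrow\gamma^*\mathrm NC .
\end{equation}
Both are surjective on $\pi_0$ at $A$. The mapping spaces of $D$ are the fibres of the Kan fibration $\partial$. They therefore map by weak equivalences to those of $X$, and their components are the morphisms of $C$. By Observation~\ref{obs:ho}, both maps induce equivalences of homotopy categories.

With colours, \eqref{eq:zigzag} becomes $X^{\br m}\leftarrow D^{\br m}\to\gamma^*\mathrm NC^{\br m}$, strictly natural in $\br m$. So $\ho(X)$ is symmetric monoidally equivalent to $C$, with the structure defined by $\br m\mapsto C^{\br m}$. That structure is disjoint union. Indeed, a coloured manifold $\Sigma$ determines the parts $\Sigma_I$ with colours in $I\subset\{1,\dots,m\}$, with isomorphisms $\Sigma_I\sqcup\Sigma_{I'}\cong\Sigma_{I\cup I'}$ for disjoint $I,I'$, and likewise for bordisms. This is a natural map to Segal's $\Gamma$-category of $(\Cob,\sqcup)$ \cite[\S2]{Se}. It is a levelwise equivalence, since both sides are equivalent to $\Cob^m$.
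\end{proof}

\begin{remark}
Sphericity of the links played no role. Take any local class of stratified spaces as the ``$d$-manifolds'', and call $U$ a ``$(d-1)$-manifold'' when $U\times\R$ is in the class. The proof of Theorem~\ref{thm:C} applies unchanged. In particular it covers bordisms that are not topological manifolds, a case that \cite{A} leaves to future work.
\end{remark}

\appendix
\section{Auxiliary background}

We use the following standard homotopy theory.

\begin{itemize}
\item[(H1)] The injective model structure on simplicial presheaves is left proper, combinatorial and simplicial. A model category with these properties has a left Bousfield localization at any set of maps, with the same properties. Its fibrant objects are the fibrant local objects, and local equivalences between them are weak equivalences \cite[\S\S A.2.8, A.3.7]{HTT}. A Quillen equivalence remains one after localizing at a set of maps and at its derived image \cite[Theorem~3.3.20]{Hi}. The model category $\mathsf{CSSp}$ is such a localization of injective simplicial spaces \cite[Theorem~7.2]{Re}.

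\item[(H2)] Suppose that all objects are cofibrant. A Quillen adjunction is a Quillen equivalence if the left adjoint reflects weak equivalences and the counit is a weak equivalence on fibrant objects \cite[Corollary~1.3.16]{Ho}.

\item[(H3)] Let $Q\subset P$ be posets such that $\{q\in Q:q\ge p\}$ is weakly contractible for all $p\in P$. Then restriction to $Q$ preserves homotopy limits of presheaves \cite[Theorem~4.1.3.1]{HTT}. The homotopy limit of a diagram of weak equivalences on a weakly contractible category maps by a weak equivalence to each value \cite[Corollary~4.4.4.10]{HTT}.

\item[(H4)] If a simplicial group $G$ acts degreewise freely on $E$, then $E\to E/G$ is a Kan fibration. If $E$ is a contractible Kan complex, then $E/G$ is a Kan complex and a model for $\mathrm BG$ \cite[\S\S V.2, V.3]{GJ}.
\end{itemize}

Besides the definitions, we use the following facts about stratified spaces. For smooth manifolds they are classical.

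\begin{itemize}
\item[(S1)] Stratified spaces and smooth maps form a category with finite products. Every point is the centre of a chart $\R^i\times\mathsf C(L)$ with $L$ compact, and the point determines $i$ and the isomorphism class of $L$ \cite[\S\S3, 4.3]{AFT}.

\item[(S2)] Every open cover has a subordinate smooth partition of unity \cite[Lemma~7.1.1]{AFT}.

\item[(S3)] Parallel vector fields form a sheaf, and they can be added and multiplied by smooth functions. They restrict to ordinary vector fields on the strata. They include the fields $(0,v)$ on $U\times O$, for $v$ a vector field on a manifold $O$. Each parallel vector field on $W$ has a smooth flow, defined near $W\times\{0\}$ in $W\times\R$, which is the ordinary flow on every stratum \cite[\S8.1, in particular Lemma~8.1.3]{AFT}.
\end{itemize}

\end{document}
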